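\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ra}{\longrightarrow}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calI}{\mathscr{I}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\calZ}{\mathscr{Z}}
\newcommand{\calO}{\mathcal{O}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{Generically \'etale families and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rydh and Skjelnes showed that a certain blow-up of the symmetric product of a separated algebraic space $X$ carries the universal generically \'etale family of rank $n$ in $X$. We give a short proof of this theorem, over any base and without flatness or finiteness hypotheses on $X$. The family is obtained from Cramer's rule, and its universal property is checked on unions of disjoint sections. We use neither divided powers, nor the Hilbert scheme, nor a reduction to affine $X$.
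\end{abstract}

\maketitle

\section*{Introduction}

Haiman described the Hilbert scheme of $n$ points in the plane as the blow-up of the symmetric product along the ideal generated by products of two alternating polynomials \cite{haiman}. Ekedahl and Skjelnes extended this description to the good component of the Hilbert scheme of a separated algebraic space, by means of divided powers \cite{ES}.

Rydh and Skjelnes then characterized the blow-up without reference to the Hilbert scheme \cite[Thm.~6.16]{RS}. For a separated morphism $X\ra S$ of algebraic spaces they blow up a canonical ideal on $X^n_S/\Sym_n$, and its inverse image on $X^n_S/\Sym_{n-1}$. Their theorem says that the resulting morphism $\calZ_X\ra\calG^n_X$ is a generically \'etale family of rank $n$ in $X$, and that every such family is a pull-back of it in exactly one way. The purpose of this article is to give a simpler proof of that theorem.

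Both \cite{ES} and \cite{RS} first treat affine $X$ and then patch. In \cite{RS} the affine case rests on a combinatorial identity between alternators of different degrees, a trace formula, and the generation of the symmetric tensors by power sums away from the diagonals. The ideal, the family and the universal property are then descended from the fixed-point reflecting loci of an \'etale cover of $X$. None of these steps is needed here.

Our method is to localize on the symmetric product instead of on $X$. Over an affine \'etale chart $\Spec(A)$ of $X^n_S/\Sym_n$, the space $X^n_S$ is the spectrum of a ring $C$ with an action of $\Sym_n$. There is no coordinate ring of $X$ at hand, and we use $R=C^{\Sym_{n-1}}$ in its place. Cramer's rule shows that $R$ becomes free of rank $n$ on the charts of the blow-up. The resulting family embeds in $X$ because the coordinate ring of the image of each fiber carries a non-zero alternating $n$-linear form, and so has dimension at least $n$. Finally, a generically \'etale family locally becomes a union of $n$ disjoint sections after an \emph{injective} extension of the base ring. The equalities that make up the universal property can be checked after such an extension, where they are immediate.

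Several ingredients are taken from earlier work. The use of ratios of alternants as coordinates goes back to \cite{haiman}, and the rings $A_+$ and $R_+$ below are modeled on those of \cite[\S4]{RS}. For the plane, our auxiliary ring $C_+$ is a chart of the isospectral Hilbert scheme of \cite{haiman2}. The norm map, and its description by the action of symmetric tensors on a top exterior power, are due to Grothendieck and Deligne \cite[6.3]{deligne}, see also \cite{iversen}. That it takes the canonical ideal to the discriminant was observed in \cite{ES} and \cite{RS}. We prove all that we use of these matters. Apart from standard facts about algebraic spaces, blow-ups and \'etale algebras, the proof assumes only the existence of quotients by finite groups, which is needed to state the theorem.

\subsection*{Structure of the article}
Section 1 contains the linear algebra. In Section 2 we recall generically \'etale families and how to split them. In Section 3 we define $\calZ_X\ra\calG^n_X$ and show that it is such a family. In Section 4 we prove its universal property, and deduce the comparison with the Hilbert scheme.

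\section{The alternator and the blow-up algebras}

In this section we consider a ring with an action of the symmetric group. All rings are commutative, and the integer $n\geq1$ is fixed.

\subsection{The alternator}\label{alternator}
Let $\Sym_n$ act on a ring $C$, and let $A=C^{\Sym_n}$. The \emph{alternator}
$$\alpha=\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,\sigma : C\ra C$$
is $A$-linear, and $\Sym_n$ acts on its image $J$ through the sign. Hence the products of two elements of $J$ span an ideal $I=J^2$ of $A$.

Let $R=C^{\Sym_{n-1}}$, where $\Sym_{n-1}$ is the stabilizer of $n$, and let $\varphi_i:R\ra C$ be the restriction of any $\sigma$ with $\sigma(n)=i$. Then $\varphi_n$ is the inclusion, and $\sigma\varphi_i=\varphi_{\sigma(i)}$ for all $\sigma$. For an $n$-tuple $y=y_1,\ldots,y_n$ in $R$ we therefore have
\begin{equation}\label{eq:det}
\alpha(y):=\alpha\bigl(\varphi_1(y_1)\cdots\varphi_n(y_n)\bigr)=\det\bigl(\varphi_i(y_j)\bigr).
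\end{equation}

\subsection{The blow-up algebras}\label{charts}
Assume that the homomorphism
\begin{equation}\label{eq:gen}
R^{\otimes_A n}\ra C,\qquad y_1\otimes\cdots\otimes y_n\longmapsto\varphi_1(y_1)\cdots\varphi_n(y_n)
\end{equation}
is surjective. Then $I$ is generated by the products $\alpha(x)\alpha(y)$, where $x$ and $y$ are $n$-tuples in $R$. The square of such a product is $\alpha(x)^2\cdot\alpha(y)^2$. Hence the blow-up of $\Spec(A)$ along $I$ is covered by the standard charts belonging to the elements $\alpha(x)^2\in I$.

Fix $x$, put $\delta=\alpha(x)$, and consider the subrings
$$A_+=A[J/\delta],\qquad R_+=R[J/\delta],\qquad C_+=C[J/\delta]$$
of the localization $C_\delta$. As $\delta\in J$, adjoining $J/\delta$ is the same as adjoining $I/\delta^2$. Thus $\Spec(A_+)$ is the chart belonging to $\delta^2$, and $\Spec(R_+)$ is its inverse image in the blow-up of $\Spec(R)$ along $IR$.

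The group $\Sym_n$ acts on $C_\delta$ and fixes the elements of $A_+$. So the alternator of $C_\delta$ is $A_+$-linear, the $\varphi_i$ extend to $A_+$-algebra homomorphisms $R_+\ra C_+$, and \eqref{eq:det} holds for $n$-tuples in $R_+$.

\begin{prop}\label{cramer}
With the notation above, the following hold.
\begin{enumerate}
\item[\upshape(i)] The $A_+$-module $R_+$ is free with basis $x_1,\ldots,x_n$.
\item[\upshape(ii)] The maps $\varphi_1,\ldots,\varphi_n$ induce an isomorphism of $C_\delta$-algebras $R_+\otimes_{A_+}C_\delta\ra (C_\delta)^n$.
\item[\upshape(iii)] There is an $A_+$-linear surjection $\lambda:C_+\ra A_+$ such that the $n$-linear form $\lambda\bigl(\varphi_1(y_1)\cdots\varphi_n(y_n)\bigr)$ on $R_+$ is alternating.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $M=(\varphi_i(x_j))$ has determinant $\delta$, so it is invertible over $C_\delta$. Let $z\in R$. By Cramer's rule and \eqref{eq:det}, the system $\sum_j a_j\varphi_i(x_j)=\varphi_i(z)$, $i=1,\ldots,n$, has the solution
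$$a_j=\alpha(x_1,\ldots,x_{j-1},z,x_{j+1},\ldots,x_n)/\delta\ \in A_+.$$
The last equation of the system reads $z=\sum_j a_jx_j$. Since $R$ spans $R_+$ over $A_+$, so do the $x_j$. Applying the $\varphi_i$ to a relation $\sum_j b_jx_j=0$ with $b_j\in A_+$ gives $Mb=0$, whence $b=0$. This proves (i). It also proves (ii), as the map there has matrix $M$.

We have $\alpha(C_+)=A_+J=A_+\delta$. By \eqref{eq:det} we can thus take $\lambda=\delta^{-1}\alpha$ in (iii).
\end{proof}

\section{Generically \'etale families}

From now on $X\ra S$ is a separated morphism of algebraic spaces, and morphisms between $S$-spaces are $S$-morphisms. In this section we explain how generically \'etale families reduce to disjoint sections.

\subsection{Families}
A \emph{family} over an $S$-space $T$ is a closed subspace $Z\subseteq X\times_ST$ that is finite and locally free of rank $n$ over $T$. \'Etale locally on $T$ it is given by an algebra $B\ra E$ with a $B$-module basis $e_1,\ldots,e_n$. The family is \emph{generically \'etale} if the discriminants $d=\det(\Tr(e_ie_j))\in B$ are non-zero divisors. Since $d$ is invertible exactly where the family is \'etale, this means that the \'etale locus is schematically dense in $T$.

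We say that $Z$ is \emph{split by} $s=(s_1,\ldots,s_n):T\ra X^n_S$ if it is the disjoint union of the graphs of the $s_i$.

\begin{lemma}\label{split}
Let $E$ be a $B$-algebra that is free of rank $n$. Its discriminant $d$ is a non-zero divisor if and only if there is an injective homomorphism $B\ra B'$ with $E\otimes_BB'\cong (B')^n$ as $B'$-algebras.
\end{lemma}

\begin{proof}
If $d$ is a non-zero divisor then $B\subseteq B_d$, and the finite \'etale $B_d$-algebra $E_d$ splits over a faithfully flat extension $B_d\subseteq B'$. Conversely, if $E$ splits over $B'\supseteq B$ then $d$ is a unit in $B'$, hence a non-zero divisor in $B$.
\end{proof}

\begin{lemma}\label{dense}
Let $T=\Spec(B)$ be an affine scheme over $S$, and let $t:\Spec(B')\ra T$ be given by an injective homomorphism.
\begin{enumerate}
\item[\upshape(i)] Two morphisms from $T$ to a separated $S$-space that agree after composition with $t$ are equal.
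\item[\upshape(ii)] Two families $Z_1$ and $Z_2$ over $T$ with $t^*Z_1=t^*Z_2$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the equalizer is a closed subscheme of $T$ whose ideal maps to zero in $B'$, and so is zero. In (ii) write $Z_1=\Spec(E)$. The ideal of $Z_1\cap Z_2$ in $E$ maps to zero in $E\otimes_BB'$, and $E\ra E\otimes_BB'$ is injective by flatness. Hence $Z_1\subseteq Z_2$, and equality follows by symmetry.
\end{proof}

\section{The family over the blow-up}

In this section we define $\calZ_X\ra\calG^n_X$, and use Proposition (\ref{cramer}) to show that it is a generically \'etale family.

\subsection{Quotients by finite groups}\label{quotients}
We use Deligne's existence theorem in the following form \cite[\S2, Thm.~4.1, Cor.~5.4]{quotients}. If a finite group $G$ acts on a separated $S$-space $Y$, then there is a categorical quotient $q:Y\ra Y/G$ in algebraic spaces, whose formation commutes with flat base change on $Y/G$. The space $Y/G$ is separated over $S$, the morphism $q$ is affine, and $\calO_{Y/G}=(q_*\calO_Y)^G$. The quotient of an affine scheme $\Spec(C)$ is $\Spec(C^G)$.

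\subsection{The construction}\label{construction}
Let $P=X^n_S$, with projections $p_i:P\ra X$, and let $\Sym_n$ act on the right by $p_i\circ\sigma=p_{\sigma(i)}$. Put
$$Q=\mathrm{Sym}^n_SX=P/\Sym_n,\qquad Q'=\mathrm{Sym}^{n-1,1}_SX=P/\Sym_{n-1}.$$
Both the quotient map $q:P\ra Q$ and $p_n:P\ra X$ factor through $Q'$. The alternator of the quasi-coherent $\calO_Q$-algebra $\calC=q_*\calO_P$ gives an $\calO_Q$-linear map
\begin{equation}\label{eq:beta}
\beta:\calC\otimes_{\calO_Q}\calC\ra\calO_Q,\qquad c\otimes c'\longmapsto\alpha(c)\alpha(c').
\end{equation}
Its image $\calI$ is the \emph{canonical ideal}, and defines a closed subspace $\Delta\subseteq Q$. Let $\pi:\calG^n_X\ra Q$ be the blow-up along $\Delta$, and let $\calZ_X$ be the blow-up of $Q'$ along the inverse image of $\Delta$.

Recall that blowing up commutes with flat base change, that $\pi$ is an isomorphism over $Q\setminus\Delta$, and that a morphism to $Q$ which pulls $\Delta$ back to an effective Cartier divisor lifts uniquely to $\calG^n_X$ \cite[Tag 085P]{stacks}. In particular, $Q'\ra X$ and $Q'\ra Q$ induce a morphism
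$$g:\calZ_X\ra X\times_S\calG^n_X,$$
and the restriction of $q$ to $V=P\setminus q^{-1}(\Delta)$ lifts uniquely to a morphism $v:V\ra\calG^n_X$.

\begin{rem}
These are the spaces of \cite[6.14]{RS}. There the canonical ideal is defined on a particular \'etale cover of $Q$, over which $\calC$ is given by localizations of tensor powers, as the ideal generated by products of two alternating tensors. That is the restriction of the image of $\beta$ to the cover.
\end{rem}

\begin{lemma}\label{cancel}
If a closed immersion $\Spec(C)\ra Y$ of algebraic spaces factors through an affine scheme $\Spec(C')$, then $C'\ra C$ is surjective.
\end{lemma}

\begin{proof}
The morphism $\Spec(C')\ra Y$ is separated, as its source is. Hence $\Spec(C)\ra\Spec(C')$ is a closed immersion.
\end{proof}

\begin{prop}\label{family}
The morphism $g$ is a closed immersion, and makes $\calZ_X$ a generically \'etale family over $\calG^n_X$. The family $v^*\calZ_X$ is split by the inclusion $V\ra P$.
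\end{prop}

\begin{proof}
The assertions are \'etale local on $Q$. Let $\Spec(A)\ra Q$ be \'etale, and write $P\times_Q\Spec(A)=\Spec(C)$. By (\ref{quotients}) we have $A=C^{\Sym_n}$ and $Q'\times_Q\Spec(A)=\Spec(R)$, where $R=C^{\Sym_{n-1}}$. As $Q$ is separated over $S$, the morphism
\begin{equation}\label{eq:graph}
\Spec(C)\ra P\times_S\Spec(A)
\end{equation}
is a closed immersion. The composite of $\Spec(\varphi_i)$ with $\Spec(R)\ra X$ is the $i$-th projection, so \eqref{eq:graph} factors through $\Spec(R^{\otimes_An})$. By Lemma (\ref{cancel}) the map \eqref{eq:gen} is surjective.

We may therefore work on a chart $\Spec(A_+)$ as in (\ref{charts}), over which $\calZ_X$ is $\Spec(R_+)$. By Proposition (\ref{cramer}) the algebra $R_+$ is free of rank $n$, and splits over $C_\delta\supseteq A_+$. Its discriminant is thus a non-zero divisor, by Lemma (\ref{split}). The schemes $\Spec(C_\delta)$ cover $V$. On them $v$ is given by the inclusions $A_+\subseteq C_\delta$, and the $n$ sections of the splitting map to $X$ by $p_1,\ldots,p_n$.

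It remains to see that $g$ is a closed immersion. It is finite, since $\calZ_X$ is finite over $\calG^n_X$ and $X$ is separated over $S$. By Nakayama's lemma, applied to the cokernel of $\calO\ra g_*\calO$, it suffices to treat the fibers
$$g_k:\Spec(E)\ra X_k,\qquad E=R_+\otimes_{A_+}k,$$
where $k$ is a residue field of $A_+$. Let $W\subseteq X_k$ be the schematic image of $g_k$. The ring of any affine \'etale chart of $W$ embeds in an \'etale $E$-algebra, so it is finite over $k$. Being separated and locally quasi-finite over $k$, the space $W$ is a scheme \cite[Tag 03XX]{stacks}. It has finitely many points, since $\Spec(E)$ surjects onto it. Thus $W=\Spec(F)$ for a subalgebra $F\subseteq E$, and we have to show that $F=E$.

The ring $C_k=C_+\otimes_{A_+}k$ is a quotient of $C\otimes_Ak$. Hence, by \eqref{eq:graph}, the composite
$$\Spec(C_k)\ra\Spec(E^{\otimes_kn})\ra\Spec(F^{\otimes_kn})\ra P\times_S\Spec(k)$$
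is a closed immersion, where the first map is given by the $\varphi_i$. By Lemma (\ref{cancel}) the map $F^{\otimes_kn}\ra C_k$ is surjective. Composing it with the surjection $C_k\ra k$ induced by $\lambda$ of Proposition (\ref{cramer}), we obtain a non-zero alternating $n$-linear form on $F$. Therefore $\dim_kF\geq n=\dim_kE$, and $F=E$.
\end{proof}

\section{The universal property}

In this section we attach to each family over $T$ a morphism $T\ra Q$. For a generically \'etale family, its lift to the blow-up will be the classifying morphism.

\subsection{The norm map}\label{norm}
Let $Z=\Spec(E)$ be a family over $T=\Spec(B)$, where $E$ has a basis $e_1,\ldots,e_n$. The group $\Sym_n$ permutes the factors of $D=E^{\otimes_Bn}$. Put $D_0=D^{\Sym_n}$ and $\epsilon=\alpha(e_1\otimes\cdots\otimes e_n)$. Since $\alpha(y_1\otimes\cdots\otimes y_n)$ is multilinear and alternating in the $y_i$, we have $\alpha(D)=B\epsilon$. This $B$-module is free on $\epsilon$, because the basis vector $e_1\otimes\cdots\otimes e_n$ of $D$ has coefficient $1$ in $\epsilon$. It is also a $D_0$-module, by (\ref{alternator}). So the formula
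\begin{equation}\label{eq:norm}
a\epsilon=N(a)\epsilon\qquad(a\in D_0)
\end{equation}
defines a $B$-algebra homomorphism $N:D_0\ra B$, which does not depend on the basis.

The composite $\Spec(D)=Z^n_T\ra P\ra Q$ is invariant, so it factors through a unique morphism $h:\Spec(D_0)\ra Q$. The \emph{norm map} of $Z$ is
$$\nu_Z=h\circ\Spec(N):T\ra Q.$$
By \eqref{eq:norm} and the uniqueness of $h$, it is compatible with every base change $B\ra B'$. As $Q$ is an \'etale sheaf, $\nu_Z$ is then defined for every family over every $S$-space $T$, and
\begin{equation}\label{eq:natural}
\nu_{t^*Z}=\nu_Z\circ t\qquad\text{for all } t:T'\ra T.
\end{equation}

\begin{lemma}\label{normlemma}
Let $Z$ be a family over $T$.
\begin{enumerate}
\item[\upshape(i)] If $Z$ is split by $s:T\ra P$, then $\nu_Z=q\circ s$.
\item[\upshape(ii)] If $Z$ is generically \'etale, then $\nu_Z^{-1}(\Delta)$ is an effective Cartier divisor.
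\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that we are in the affine situation of (\ref{norm}).

(i) The sections give homomorphisms $s_i^*:E\ra B$ that identify $E$ with $B^n$. Their product $s^*:D\ra B$ takes $\epsilon$ to the unit $\det(s_i^*(e_j))$. Applying $s^*$ to \eqref{eq:norm}, we find that $N$ is the restriction of $s^*$ to $D_0$. Hence $\nu_Z=q\circ s$. Note also that $N(\epsilon^2)$ is a unit in this case.

(ii) Let $\Spec(C')=P\times_Q\Spec(D_0)$, so that $C'$ is the $D_0$-algebra corresponding to $h^*\calC$. The closed immersion $Z^n_T\ra P\times_ST$ factors through $\Spec(C')$. By Lemma (\ref{cancel}) we get an equivariant surjection of $D_0$-algebras $u:C'\ra D$. The pull-back $h^*\beta$ of \eqref{eq:beta} sends $c\otimes c'$ to $\alpha(u(c))\alpha(u(c'))\in D_0$. Its image, which is the ideal of $h^{-1}(\Delta)$, is therefore $\alpha(D)^2=(\epsilon^2)$. Thus $\nu_Z^{-1}(\Delta)$ is defined by $N(\epsilon^2)$. By Lemma (\ref{split}) and the split case, this element becomes a unit in a ring containing $B$. So it is a non-zero divisor.
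\end{proof}

\begin{thm}[Rydh--Skjelnes]\label{main}
For every separated morphism $X\ra S$ of algebraic spaces, $\calZ_X\subseteq X\times_S\calG^n_X$ is a generically \'etale family of rank $n$. If $Z\subseteq X\times_ST$ is a generically \'etale family of rank $n$ over an $S$-space $T$, then exactly one morphism $f:T\ra\calG^n_X$ satisfies $f^*\calZ_X=Z$ as closed subspaces of $X\times_ST$.
\end{thm}

\begin{proof}
The first assertion is Proposition (\ref{family}). By Lemma (\ref{normlemma})~(ii) there is exactly one morphism $f:T\ra\calG^n_X$ with $\pi\circ f=\nu_Z$. So it suffices to show, for any $f:T\ra\calG^n_X$, that
$$f^*\calZ_X=Z\quad\Longleftrightarrow\quad\pi\circ f=\nu_Z.$$

The family $v^*\calZ_X$ is split by $V\ra P$. By \eqref{eq:natural} and Lemma (\ref{normlemma})~(i) we get $\nu_{\calZ_X}\circ v=q|_V=\pi\circ v$. On the charts, $v$ is given by the injections $A_+\subseteq C_\delta$, so $\nu_{\calZ_X}=\pi$ by Lemma (\ref{dense})~(i). Hence $f^*\calZ_X=Z$ implies that $\nu_Z=\nu_{\calZ_X}\circ f=\pi\circ f$.

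Conversely, suppose that $\pi\circ f=\nu_Z$. The equality to be proved is \'etale local on $T$. By Lemma (\ref{split}) we may assume that $T=\Spec(B)$, and that there is a morphism $t:\Spec(B')\ra T$, with $B\subseteq B'$, such that $t^*Z$ is split by some $s$. Then
$$\pi\circ f\circ t=\nu_{t^*Z}=q\circ s.$$
This morphism avoids $\Delta$, because the inverse image of $\Delta$ is defined by $N(\epsilon^2)$, which is a unit for a split family; both facts were shown in the proof of Lemma (\ref{normlemma}). Thus $s$ factors through $V$, and $f\circ t=v\circ s$ since $\pi$ is an isomorphism away from $\Delta$. It follows that $t^*f^*\calZ_X=s^*v^*\calZ_X$ is split by $s$, and so equals $t^*Z$. By Lemma (\ref{dense})~(ii) we have $f^*\calZ_X=Z$.
\end{proof}

\subsection{The Hilbert scheme}
The functor $\calH^n_X$ of all families of rank $n$ is an algebraic space \cite{hilbert}, a fact that we have not used so far. Let $\calU^n_X\subseteq\calH^n_X$ be the open subspace of \'etale families. As in \cite[Cor.~6.18]{RS}, the theorem identifies its closure.

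\begin{cor}
The family $\calZ_X$ induces an isomorphism of $\calG^n_X$ with the schematic closure of $\calU^n_X$ in $\calH^n_X$.
\end{cor}

\begin{proof}
Let $\Spec(B)$ be an \'etale chart of $\calH^n_X$ on which the universal family is free, with discriminant $d$. On this chart the closure is defined by the kernel $K$ of $B\ra B_d$. The element $d$ is a non-zero divisor in $B/K$, and every homomorphism from $B$ that takes $d$ to a non-zero divisor kills $K$. Hence the family over the closure is generically \'etale and has the universal property of Theorem (\ref{main}).
\end{proof}

\end{document}
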